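\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\scal}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The phase transition at polydisc slicing]{The phase transition at polydisc slicing\\ via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chasapis, Singh and Tkocz which determines the sharp Khinchin constants for all negative moments of sums of independent random vectors uniform on $S^3$. Each side of the phase transition follows from an integration by parts applied to an explicit test function. No Fourier analysis, numerical estimates, majorisation or induction on the number of summands is needed. The argument also gives their result in higher dimensions, in a wider range.
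\end{abstract}

\maketitle

\begin{footnotesize}
\noindent {\em 2020 Mathematics Subject Classification.} Primary 60E15; Secondary 52A20, 31B05.

\noindent {\em Key words. Khinchin inequality, negative moments, polydisc slicing, Stein identity, superharmonic function, Stieltjes transform.}
\end{footnotesize}

\bigskip

\section{Introduction}

Khinchin-type inequalities compare the moments of a weighted sum of independent random variables with its variance. It is often easy to guess the extremal weights and much harder to confirm the guess, especially when the extremiser changes with the order of the moment. This note concerns one such phase transition, for random vectors uniform on the unit sphere in $\R^4$, and shows that it can be established by elementary calculus.

We write $\scal{\cdot}{\cdot}$ and $|\cdot|$ for the Euclidean inner product and norm, and $\|X\|_q = (\E|X|^q)^{1/q}$ for a random vector $X$ (with the usual limit at $q=0$). Let $\xi, \xi_1, \xi_2, \dots$ be independent and uniformly distributed on the unit sphere $S^{d-1} \subset \R^d$, and let $Z$ be a standard Gaussian vector in $\R^d$. For $-(d-1) < q < 2$, the sharp Khinchin constant is
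\[
c_d(q) = \inf\left\{ \left\|\sum_{k=1}^n a_k\xi_k\right\|_q : \ n \geq 1,\ a_1, \dots, a_n \in \R,\ \sum_{k=1}^n a_k^2 = 1 \right\}.
\]
There are two natural candidates for its value, coming from two equal weights and from many equal weights:
\[
c_{d,2}(q) = \left\|\frac{\xi_1+\xi_2}{\sqrt2}\right\|_q, \qquad c_{d,\infty}(q) = \left\|\frac{Z}{\sqrt d}\right\|_q = \sqrt{\frac2d}\left(\frac{\Gamma(\frac{d+q}{2})}{\Gamma(\frac d2)}\right)^{1/q}.
\]

\subsection{Known results}
For random signs ($d=1$), Szarek \cite{Sz} found $c_1(1)$, and Haagerup \cite{Haa} showed that $c_1(q)$ switches from the first candidate to the second at $q = 1.84..$. Similar transitions occur for $d=2$, see \cite{Ko, RTW}, and for $d=3$, see \cite{CKT}. For $d \geq 4$ and $0 \leq q < 2$, the Gaussian value is the correct one, by the work of K\"onig and Kwapie\'n \cite{KK} and of Baernstein II and Culverhouse \cite{BC}.

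Chasapis, Singh and Tkocz \cite{CST} settled all the negative moments for $d=4$, as well as the range $-(d-4) \leq q < 0$ for $d \geq 5$. In dimension $4$, they use a Fourier formula and H\"older's inequality to reach integral inequalities for powers of a Bessel function, which are verified range by range with the aid of numerical estimates. Sums with a dominant weight require a separate induction in the style of Nazarov and Podkorytov \cite{NP}. We know of no other proof of their theorem.

The work closest to this note in method is that of Tang and Tkocz \cite{TT}. They prove Ball's cube slicing inequality \cite{Ball}, which is the case $d=3$, $q=-1$, by bounding the moment of order $-1$ by the moment of order $1$ and applying Schur-convexity to the latter. They also announce a companion paper which treats in this way polydisc slicing ($d=4$, $q=-2$) and the range $-(d-2) \leq q \leq -2$ for $d \geq 5$.

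\subsection{Our contribution}
We give a new, self-contained proof of the main result of \cite{CST} (Theorem 2 there).

\begin{theorem}[Chasapis, Singh and Tkocz]\label{thm:main}
We have $c_4(q) = c_{4,\infty}(q)$ when $-2 \leq q < 0$, and $c_4(q) = c_{4,2}(q)$ when $-3 < q \leq -2$.
\end{theorem}

For $d=4$ and $q \neq -2$, passing from order $q$ to order $q+2$ as in \cite{TT} meets an obstacle on either side. If $q > -2$, the moment of order $q+2$ is minimised rather than maximised in the Gaussian limit. If $q < -2$, the function $|x|^q$ is no longer superharmonic. We overcome the first obstacle by using a test function which is not a power, and the second by an inequality designed for two equal weights, Lemma \ref{lm:two} below. This lemma is the main new ingredient.

A few more lines give the other result of \cite{CST} (Theorem 1 there), with $d-2$ in place of $d-4$. The extension overlaps with the range announced in \cite{TT}.

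\begin{theorem}\label{thm:high}
If $d \geq 5$ and $-(d-2) \leq q < 0$, then $c_d(q) = c_{d,\infty}(q)$.
\end{theorem}

\subsection{Relation to volume}
Let $\D$ be the unit disc in $\C$. As explained in \cite{CST}, for $d=4$ and a unit vector $a \in \C^n$,
\[
\vol_{2n-2}(\D^n \cap a^\perp) = \pi^{n-1}\,\E\left|\sum_{k=1}^n |a_k|\xi_k\right|^{-2}.
\]
At the transition point $q=-2$, Theorem \ref{thm:main} is therefore the theorem of Oleszkiewicz and Pe\l czy\'nski \cite{OP} that these sections have volume at most $2\pi^{n-1}$. We do not assume their result; it is obtained along the way as \eqref{eq:OP}.

\section{Proofs of the main results}

\subsection{Some background and outline}\label{sec:background}
Put $q=-p$. By symmetry, it is enough to consider positive weights, so we fix once and for all
\[
S = \sum_{k=1}^n a_k\xi_k, \qquad Y = |S|^2, \qquad \text{where} \quad a_k > 0, \quad \sum_{k=1}^n a_k^2 = 1.
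\]
We denote by $\E_k$ the expectation over $\xi_k$, the other vectors being held fixed.

Only upper bounds on $\E|S|^{-p}$ require proof. Indeed, $c_d(q) \leq c_{d,2}(q)$ by definition, and $c_d(q) \leq c_{d,\infty}(q)$ by the central limit theorem (apply it to $\min\{|x|^{-p}, M\}$ and let $M \to \infty$).

The approach is in the spirit of Stein's method \cite{St}. Each of the two extremal distributions satisfies an integration by parts identity. We show that for an arbitrary sum $S$ these identities survive as inequalities, provided that a certain Laplacian has the right sign. The basic tool is the divergence theorem: if $U$ is uniform on the unit ball of $\R^d$ and a vector field $F$ is $C^1$ near the closed ball with centre $v$ and radius $a$, then
\begin{equation}\label{eq:div}
\E\scal{F(v+a\xi)}{a\xi} = \frac{a^2}{d}\,\E (\dv F)(v+aU).
\end{equation}
For radial functions on $\R^4$, with $y = |x|^2$, the chain rule gives
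\begin{equation}\label{eq:radial}
\dv\big(f(y)x\big) = \frac{2}{y}\big(y^2f(y)\big)', \qquad \Delta\big(f(y)\big) = 2\dv\big(f'(y)x\big) = 4\big(yf(y)\big)''.
\end{equation}

\subsection{Outline of the proof of Theorem \ref{thm:main}}\label{sec:outline}
Let $d=4$. A coordinate of $\xi$ has density $\frac2\pi\sqrt{1-\theta^2}$ on $(-1,1)$. Thus the squared lengths of the two extremisers,
\[
Y_\infty = \frac{|Z|^2}{4} \qquad \text{and} \qquad Y_2 = \frac{|\xi_1+\xi_2|^2}{2} = 1 + \scal{\xi_1}{\xi_2},
\]
have densities $4ye^{-2y}$ on $(0,\infty)$ and $\frac2\pi\sqrt{y(2-y)}$ on $(0,2)$, respectively. The gamma and beta integrals give, for $0<p<3$,
\[
\E Y_\infty^{-p/2} = 2^{p/2}\,\Gamma\left(2-\frac p2\right), \qquad \E Y_2^{-p/2} = \frac{2^{2-p/2}\,\Gamma(\frac{3-p}{2})}{\sqrt\pi\,\Gamma(3-\frac p2)}.
\]
In particular, $\E Y_\infty^{-1} = \E Y_2^{-1} = 2$. In place of the moments of $Y$, we bound two of its transforms, one for each regime.

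\begin{proposition}\label{prop:gauss}
For every $t>0$,
\[
\E\,\frac{1-e^{-tY}}{Y} \leq \frac{2t}{t+2} = \E\,\frac{1-e^{-tY_\infty}}{Y_\infty}.
\]
\end{proposition}

Here $(1-e^{-ty})/y$ is given the value $t$ at $y=0$. Letting $t \to \infty$, we get by monotone convergence
\begin{equation}\label{eq:OP}
\E Y^{-1} \leq 2.
\end{equation}

\begin{proposition}\label{prop:two}
For every $t>0$,
\[
\E\,\frac{1}{Y(Y+t)} \leq 2\sqrt{1+\frac2t}-2 = \E\,\frac{1}{Y_2(Y_2+t)}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, given the propositions]
The case $p=2$ is \eqref{eq:OP}. Otherwise, put $s=p/2$. By scaling, there are constants $\alpha_s, \beta_s \in (0,\infty)$ such that for all $y>0$,
\begin{align*}
y^{-s} &= \alpha_s\int_0^\infty \frac{1-e^{-ty}}{y}\,t^{s-2}\,\dd t, && 0<s<1,\\
y^{-s} &= \beta_s\int_0^\infty \frac{1}{y(y+t)}\,t^{1-s}\,\dd t, && 1<s<\tfrac32.
\end{align*}
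By Tonelli's theorem, Proposition \ref{prop:gauss} gives $\E Y^{-s} \leq \E Y_\infty^{-s}$ in the first range, and Proposition \ref{prop:two} gives $\E Y^{-s} \leq \E Y_2^{-s}$ in the second.
\end{proof}

Section \ref{sec:anc} contains the two integration by parts inequalities. The propositions are deduced from them in Section \ref{sec:end}, and Theorem \ref{thm:high} in Section \ref{sec:high}.

\section{Ancillary results}\label{sec:anc}

\subsection{The Gaussian inequality}
The vector $X = Z/\sqrt d$ satisfies the identity $\E\scal{F(X)}{X} = \frac1d\E\dv F(X)$. Here is its one-sided version for $S$.

\begin{lemma}\label{lm:gauss}
Let $F\colon \R^d \to \R^d$ be a smooth vector field with $\Delta(\dv F) \leq 0$. Then
\[
\E\scal{F(S)}{S} \geq \frac1d\,\E\dv F(S).
\]
\end{lemma}
\begin{proof}
Let $h = \dv F$ and $v \in \R^d$. By \eqref{eq:div} applied to $\nabla h$, the function $a \mapsto \E h(v+a\xi)$ has derivative $\frac ad\E\Delta h(v+aU) \leq 0$ for $a>0$. The mean of $h$ over a ball is an average of its means over smaller concentric spheres, so $\E h(v+aU) \geq \E h(v+a\xi)$. Now \eqref{eq:div} with $v = S-a_k\xi_k$ and $a=a_k$ gives
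\[
\E_k\scal{F(S)}{a_k\xi_k} \geq \frac{a_k^2}{d}\,\E_k h(S).
\]
Take expectations and sum over $k$.
\end{proof}

\begin{remark}
This is the argument of \cite[Section 5.1]{TT}, where it is carried out for $F(x) = x/|x|$ in $\R^3$ and the one-dimensional replacement identity is credited to \cite{BMNO}. Replacing one summand in this way is the zero bias construction of Goldstein and Reinert \cite{GR}; see \cite{FGRS} for spheres and balls. The use of such Laplacian conditions in Khinchin inequalities goes back to \cite{BC}.
\end{remark}

\subsection{The two-coefficient inequality}
The equality case of the next lemma is the usual Stein identity for the beta variable $Y_2/2$, see e.g. \cite{GR-beta}.

\begin{lemma}\label{lm:two}
Let $d=4$. Let $f \in C^2(0,\infty)$ be nonincreasing, with $yf(y)$ convex and $|f(y)| + y|f'(y)| \leq C/y$ for some constant $C$. Then
\[
\E\big[3(1-Y)f(Y) + (2-Y)Yf'(Y)\big] \leq 0,
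\]
with equality when $Y = Y_2$.
\end{lemma}
\begin{proof}
Fix $k$ and condition on all the vectors except $\xi_k$. Write $a = a_k$ and $S - a\xi_k = ru$, where $r \geq 0$ and $|u|=1$. Put $\theta = \scal{u}{\xi_k}$ and $W = \scal{S}{a\xi_k}$. Then $Y = a^2+r^2+2ar\theta$ and $W = a^2+ar\theta$, whence
\begin{equation}\label{eq:algebra}
a^2Y - W^2 = a^2r^2(1-\theta^2), \qquad 2W = Y + a^2-r^2.
\end{equation}
Also $Y = (r+a\theta)^2 + a^2(1-\theta^2) \geq a^2(1-\theta^2)$. Since $\theta$ has density $\frac2\pi\sqrt{1-\theta^2}$, it follows that $\E_kY^{-1} \leq 2/a^2$, which makes the expectations below finite. It also follows that $(1-\theta^2)^{3/2}f(Y) \to 0$ as $\theta \to \pm1$. Integrating the $\theta$-derivative of the last expression over $(-1,1)$, we obtain
\[
3\,\E_k\big[\theta f(Y)\big] = 2ar\,\E_k\big[(1-\theta^2)f'(Y)\big].
\]
After multiplication by $ar$, the first identity in \eqref{eq:algebra} turns this into
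\[
3\,\E_k\big[(W-a^2)f(Y)\big] = \E_k\big[(2a^2Y-2W^2)f'(Y)\big].
\]
By the second one, $2W^2 = WY + (a^2-r^2)W$, and so
\begin{equation}\label{eq:key}
\E_k\big[3(a^2-W)f(Y) + (2a^2-W)Yf'(Y)\big] = \E_k\big[(a^2-r^2)Wf'(Y)\big].
\end{equation}

The right hand side of \eqref{eq:key} is never positive. If $r=a$, it vanishes. If $r<a$, then $W \geq a(a-r) > 0$, while $f' \leq 0$. If $r>a$, then the closed ball with centre $ru$ and radius $a$ misses the origin, so \eqref{eq:div} applies to the field $F(x) = f'(|x|^2)x$. By \eqref{eq:radial}, its divergence is $2(yf(y))'' \geq 0$. Hence $\E_k[Wf'(Y)] = \E_k\scal{F(S)}{a\xi_k} \geq 0$, while $a^2-r^2<0$.

Now take expectations in \eqref{eq:key} and sum over $k$. The inequality follows because $\sum_k a_k^2 = 1$ and $\sum_k\scal{S}{a_k\xi_k} = Y$. If $n=2$ and $a_1=a_2$, then always $r=a$, so equality holds.
\end{proof}

\section{End of the proof of Theorem \ref{thm:main}}\label{sec:end}

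It remains to choose the test functions. In this section $d=4$.

\subsection{Proof of Proposition \ref{prop:gauss}}\label{sec:end-gauss}
Fix $t>0$ and, with $y = |x|^2$, let
\[
h(y) = \frac{1-e^{-ty}}{y}, \qquad F(x) = \frac{e^{-ty}-1+ty}{y^2}\,x.
\]
Both fractions are entire functions of $y$, so $F$ is smooth on $\R^4$. Using \eqref{eq:radial}, we find
\[
\scal{F(x)}{x} = t-h(y), \qquad \dv F = 2t\,h(y), \qquad \Delta(\dv F) = -8t^3e^{-ty} < 0.
\]
Lemma \ref{lm:gauss} thus reads $t - \E h(Y) \geq \frac t2\,\E h(Y)$, that is, $\E h(Y) \leq \frac{2t}{t+2}$. Finally, $\E h(Y_\infty) = 4\int_0^\infty(1-e^{-ty})e^{-2y}\,\dd y = \frac{2t}{t+2}$.\hfill$\square$

\subsection{Proof of Proposition \ref{prop:two}}
For $t>0$, let
\[
f(y) = \frac{1}{y(y+t)}, \qquad G(t) = \E\,\frac{1}{Y(Y+t)}.
\]
By \eqref{eq:OP}, we have $G(t) \leq 2/t$, and $G$ can be differentiated under the expectation. The function $f$ is decreasing, $yf(y) = 1/(y+t)$ is convex, and $f(y) + y|f'(y)| \leq 3/(ty)$. Moreover,
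\begin{align*}
3(1-y)f(y) + (2-y)yf'(y) &= \frac{t-y-2ty-y^2}{y(y+t)^2} \\
&= \frac{t(t+2)}{y(y+t)^2} - \frac{1}{y(y+t)} - \frac1y.
\end{align*}
Therefore Lemma \ref{lm:two} and \eqref{eq:OP} give
\begin{equation}\label{eq:ode}
-t(t+2)G'(t) \leq G(t) + \E Y^{-1} \leq G(t)+2.
\end{equation}
Consequently,
\[
\frac{\dd}{\dd t}\log\frac{G(t)+2}{\sqrt{1+2/t}} = \frac{G'(t)}{G(t)+2} + \frac{1}{t(t+2)} \geq 0.
\]
The ratio under the logarithm is thus nondecreasing. It tends to $2$ as $t \to \infty$, so it is at most $2$, which is the desired bound. When $Y = Y_2$, both inequalities in \eqref{eq:ode} are equalities and the ratio is identically $2$. This proves Proposition \ref{prop:two}, and with it Theorem~\ref{thm:main}.\hfill$\square$

\section{Proof of Theorem \ref{thm:high}}\label{sec:high}

Let $d \geq 5$. As noted in Section \ref{sec:background}, it suffices to show that
\begin{equation}\label{eq:high}
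\E|S|^{-p} \leq \E|Z/\sqrt d|^{-p}, \qquad 0 < p \leq d-2.
\end{equation}

\subsection{Step 1: Projection}
Let $0<p\leq2$. Define $A\colon \R^d \to \R^4$ by $Ax = \frac{\sqrt d}{2}(x_1, \dots, x_4)$, and let $F$ be the field from Section \ref{sec:end-gauss}. The field $x \mapsto A^\top F(Ax)$ on $\R^d$ has divergence $\frac d4(\dv F)(Ax)$, whose Laplacian is negative. By Lemma \ref{lm:gauss},
\[
\E\scal{F(AS)}{AS} \geq \frac14\,\E(\dv F)(AS).
\]
This is all that was used in Section \ref{sec:end-gauss}, so Proposition \ref{prop:gauss} holds with $|AS|^2$ in place of $Y$. As in Section \ref{sec:outline}, we conclude that
\[
\E|AS|^{-p} \leq \E Y_\infty^{-p/2} = \E|AZ/\sqrt d|^{-p} < \infty.
\]
Every rotationally invariant random vector $X$ in $\R^d$ satisfies $\E|AX|^{-p} = \E|A\xi|^{-p}\cdot\E|X|^{-p}$. Cancelling the finite positive factor $\E|A\xi|^{-p}$ gives \eqref{eq:high}.

\subsection{Step 2: Raising the exponent}
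Let $2<p\leq d-2$. This step is the $d$-dimensional form of the moment lifting from \cite{TT}. For $\delta>0$, put $w = |x|^2+\delta$ and $F(x) = w^{-p/2}x$. Then $\dv F = (d-p)w^{-p/2} + p\delta w^{-p/2-1}$ and
\[
\Delta(\dv F) = -\frac{p}{w^{p/2+3}}\Big[(d-2-p)\big((d-p)w^2 + 2(p+2)\delta w\big) + (p+2)(p+4)\delta^2\Big],
\]
which is negative. Lemma \ref{lm:gauss} gives
\[
\E|S|^{2-p} \geq \E\scal{F(S)}{S} \geq \frac{d-p}{d}\,\E(|S|^2+\delta)^{-p/2}.
\]
Letting $\delta \to 0$, we get $\E|S|^{-p} \leq \frac{d}{d-p}\E|S|^{2-p}$. By the formula for $c_{d,\infty}$, this is an equality when $S$ is replaced by $Z/\sqrt d$. Hence \eqref{eq:high} for $p-2$ implies \eqref{eq:high} for $p$, and finitely many such reductions lead back to Step 1.\hfill$\square$

\end{document}
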